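\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\providecommand{\keywords}[1]{\textbf{Keywords.} #1}
\providecommand{\MSC}[1]{\textbf{AMS Subject Classifications.} #1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Herm}{\mathbb{H}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\detp}{\operatorname{det}_{+}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\real}{Re}

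\title{An elementary proof of the uniform estimate for complex equations
comparable to the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the uniform estimate of Abja, Dinew and
Olive for strong supersolutions of complex equations comparable to the
Monge-Amp\`ere equation. The proof counts holomorphic polynomials in a weighted
$L^2$ space. It solves no auxiliary equation and uses no pluripotential or
viscosity theory. In particular, it does not rely on Ko\l odziej's estimate. It
also covers the endpoint Sobolev class $W^{2,n}_{\mathrm{loc}}$ and needs no
concavity or homogeneity.
\end{abstract}

\keywords{degenerate elliptic equations, a priori estimates, weighted polynomials}

\vspace{0.2cm}
\MSC{35J70, 35B45, 32W20, 32A25}

\section{Introduction}

The Alexandrov-Bakelman-Pucci maximum principle bounds a supersolution of an
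elliptic equation from below by an integral norm of the right-hand side. In
$\C^n=\R^{2n}$, the classical argument with supporting hyperplanes involves the
$L^{2n}$ norm. For equations built from the complex Hessian
$D^2u=(u_{i\bar j})_{1\le i,j\le n}$, one expects any exponent $p>n$ to suffice.
The model case is the following a priori estimate of Ko\l odziej \cite{Kol98},
which we quote for comparison only.

\begin{theorem}\label{thm Kol}
Let $B$ be the unit ball of $\C^n$ and let $q>1$. Every plurisubharmonic function
$u\in C^2(\clos B)$ that vanishes on $\partial B$ satisfies
$$\sup_B\,(-u)\le C(n,q)\norm{\det D^2u}_{L^q(B)}^{\frac1n}.$$
\end{theorem}

Motivated by the real estimates of Kuo and Trudinger \cite{KT07}, Abja, Dinew and
Olive \cite{ADO20} extended this bound to strong supersolutions of a wide class
of nonlinear equations. Their proof takes a barrier from Ko\l odziej's existence
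theorem and estimate. It then shows that this barrier is an $L^p$-viscosity
subsolution, using Ko\l odziej's stability theorem and comparison theorems of
Bedford-Taylor and Sibony, and concludes with a viscosity maximum principle.

The other approaches known to us also rest on a substantial theory of the
Monge-Amp\`ere operator. Wang, Wang and Zhou \cite{WWZ20} derive
Theorem~\ref{thm Kol} from a Sobolev type inequality for that operator. Guedj and
Lu \cite{GL21} obtain uniform estimates from plurisubharmonic envelopes, and Guo,
Phong and Tong \cite{GPT23} from auxiliary Monge-Amp\`ere equations. Closest to
the result below is the complex Alexandrov-Bakelman-Pucci estimate of Liu
\cite{Liu24} for $C^2$ functions. Its proof needs the solution of the Dirichlet
problem by Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS85} and an
exponential integrability estimate from \cite{Kol98}.

In this note we prove the theorem of \cite{ADO20}, and with it
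Theorem~\ref{thm Kol}, without any of these tools. From complex analysis we need
only the sub-mean value inequality on circles and the factorization of
polynomials in one variable.

\subsection{Assumptions on the operators}

Let $\Om\subset\C^n$ be a bounded domain. We write $|E|$ for the Lebesgue measure
of a set $E$, and $B_R(z)$ for the open ball of radius $R$ centered at $z$. Let
$\Herm^n$ be the space of Hermitian $n\times n$ matrices and
$\cone_n\subset\Herm^n$ the cone of positive definite ones.

As in \cite{ADO20}, we are given open convex cones $\Gamma(z)$, $z\in\Om$, with
$\cone_n\subset\Gamma(z)\subset\Herm^n$, and a real valued function $G(z,A)$
defined for $z\in\Om$ and $A\in\Gamma(z)$. Our only assumption on $G$ is the
\textbf{comparison} condition: for a.e.\ $z\in\Om$,
\begin{equation}\label{comparison}
G(z,A)\ge(\det A)^{\frac1n},\quad\forall A\in\cone_n.
\end{equation}
In \cite{ADO20} it is further assumed that $G$ is measurable and that
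$G(z,\cdot)$ is $C^1$, concave and positively homogeneous of degree one.

\subsection{Main result and comments}

We shall prove the following.

\begin{theorem}\label{main thm}
Let $G$ satisfy \eqref{comparison}. Let $r\ge n$, $p>n$ and $g\in L^p(\Om)$.
Suppose that $u\in W^{2,r}_{\mathrm{loc}}(\Om)\cap C^0(\clos\Om)$ satisfies
$D^2u(z)\in\Gamma(z)$ for a.e.\ $z\in\Om$, and
$$
\begin{cases}
G(z,D^2u)\le g & \text{a.e.\ in }\Om,\\
u\ge0 & \text{on }\partial\Om.
\end{cases}
$$
Then, with $g_+=\max(g,0)$,
\begin{equation}\label{main estim}
\sup_\Om\,(-u)\le C(n,p)\,(\diam\Om)^{2-\frac{2n}{p}}\norm{g_+}_{L^p(\Om)}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.4]{ADO20}, where $r>n$ and the constant is allowed
to depend on $n$, $\diam\Om$, $r$ and $p$. Taking $g=f^{1/\kappa}/\delta$, which
belongs to $L^{\kappa p}(\Om)$, we also recover \cite[Corollary 1.5]{ADO20}:

\begin{corollary}
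Let $F\ge0$ be such that $G=F^{1/\kappa}/\delta$ satisfies \eqref{comparison} for
some $\kappa,\delta>0$. Let $p\ge1$, $p>n/\kappa$ and $0\le f\in L^p(\Om)$. If $u$
is as in Theorem~\ref{main thm}, with the differential inequality replaced by
$F(z,D^2u)\le f$, then
$$\sup_\Om\,(-u)\le C(n,\diam\Om,p,\kappa,\delta)\norm{f}_{L^p(\Om)}^{\frac1\kappa}.$$
\end{corollary}

The idea of the proof is the following. For large $k$, give the polynomials of
degree at most $\tau k$ the norm of $L^2(\Om,e^{-ku})$, and let $s<t<0$. A
polynomial grows at most exponentially in its degree away from $\{u\le s\}$. So if
$\tau$ is small enough compared with $t-s$, the weight confines all these
polynomials to $\{u\le t\}$. They form a space of dimension about
$(\tau k)^n/n!$. On the other hand, the sub-mean value inequality shows that
$\{u\le t\}$ can carry a space of dimension at most about
$(k/\pi)^n\int_{\{u\le t\}}g_+^n$. Comparing the two numbers bounds $t-s$, and
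summing over levels gives \eqref{main estim}.

\begin{remark}
Both lemmas that we use are known, and we prove them in full.
Lemma~\ref{lem Remez} is an inequality of Remez type; see \cite{BG73} for real
polynomials, where the reduction to lines already appears, and \cite{BJZ05} for
complex ones. Lemma~\ref{lem Morse} and its proof are the simplest case of
Berman's local holomorphic Morse inequalities \cite{Ber04,Ber09}; see also
Berndtsson \cite{Bnd03}.

The closest earlier argument is in \cite[Section 3]{Ber09}. There the dimension of
a space of weighted polynomials is written as the integral of its Bergman
function. That function is bounded by the Morse inequality on a contact set, and
is shown by pluripotential theory to decay exponentially elsewhere. We borrow this
scheme. What we add is to leave the ratio $\tau$ free and to obtain the decay from
the Remez inequality, which turns the count into an a priori estimate for the
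weight. We have not found this use of it in the literature. The final summation is
a variant of the level set arguments of De Giorgi and of \cite{Kol98}.
\end{remark}

\begin{remark}
The operator $G$ serves only to bound $\det D^2u$ on the set where $D^2u>0$. That
such a bound suffices for $C^2$ functions is shown in \cite{Liu24}. Estimates
without concavity or homogeneity on compact Hermitian manifolds were recently
obtained, by means of auxiliary equations, by Mc Gowan \cite{McG26}.
\end{remark}

After the examples of Section~\ref{sect ex}, we carry out the dimension count in
Section~\ref{sect osc} and deduce Theorem~\ref{main thm} in
Section~\ref{sect proof}.

\subsection{Some examples}\label{sect ex}

Let $\lambda_1(A)\le\dots\le\lambda_n(A)$ be the eigenvalues of $A\in\Herm^n$.
Condition \eqref{comparison} holds in the following cases.
\begin{enumerate}[1)]
\item $G(A)=(\det A)^{1/n}$ on $\cone_n$. Applying Theorem~\ref{main thm} with
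$p=nq$ to $u+\varepsilon(\norm z^2-1)$ and letting $\varepsilon\to0$ gives
Theorem~\ref{thm Kol}.
\item $G(A)=\big(\sigma_m(\lambda(A))/\binom nm\big)^{1/m}$ on its usual cone,
where $\sigma_m$ is the $m$-th elementary symmetric polynomial. This is
Maclaurin's inequality.
\item $G(z,A)=\frac1n(\det a(z))^{-1/n}\Trace(a(z)A)$ on $\Herm^n$, where
$a(z)\in\cone_n$. This is the arithmetic-geometric mean inequality.
\end{enumerate}

\section{An oscillation estimate for $W^{2,n}$ functions}\label{sect osc}

From here on we set
$$R=\diam\Om,\qquad V=|B_R(0)|=\frac{\pi^nR^{2n}}{n!},$$
so that $\Om\subset B_R(z)$ for every $z\in\Om$. For $A\in\Herm^n$ we put
$$\detp A=\prod_{j=1}^n\max(\lambda_j(A),0).$$
This equals $\det A$ if $A\in\cone_n$ and $0$ otherwise. This section is devoted
to the following inequality, which involves no equation and no
plurisubharmonicity.

\begin{theorem}\label{thm osc}
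Let $u\in W^{2,n}_{\mathrm{loc}}(\Om)\cap C^0(\clos\Om)$ be real valued, and let
$E\subset K$ be compact subsets of $\Om$ with $|E|>0$. Then
\begin{equation}\label{osc}
\inf_{\Om\setminus K}u-\sup_Eu\le
c_n\log\left(\frac{2V}{|E|}\right)\left(\int_K\detp D^2u\right)^{\frac1n},
\qquad c_n=\frac{4\,(n!)^{1/n}}{\pi}.
\end{equation}
\end{theorem}

\subsection{Two lemmas on polynomials}

Let $\Pol_d$ be the space of holomorphic polynomials on $\C^n$ of degree at most
$d$. Both lemmas are proved by averaging over the rotations
$w\mapsto e^{i\theta}w$.

\begin{lemma}\label{lem Remez}
If $E\subset\Om$ is compact, $|E|>0$ and $P\in\Pol_d$, then
$$\sup_\Om|P|\le\left(\frac{2V}{|E|}\right)^{2d}\sup_E|P|.$$
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. Fix $z\in\Om$ with $P(z)\ne0$ and normalize $P$ so
that $P(z)=1$. For each $w\in\C^n$ we can factor
$$P(z+\zeta w)=\prod_{j=1}^d(1-\rho_je^{i\theta_j}\zeta),\quad\zeta\in\C,$$
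with $\rho_j\ge0$ and $\theta_j\in\R$. For real $\rho$ and $\theta$ we have
$|1-\rho e^{i\theta}|=|e^{-i\theta}-\rho|\ge|\sin\theta|$. The
arithmetic-geometric mean inequality therefore gives
$$|P(z+e^{i\theta}w)|^{-\frac1{2d}}\le
\frac1d\sum_{j=1}^d|\sin(\theta+\theta_j)|^{-\frac12}.$$
Since $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, the mean of the right-hand side
over $\theta\in[0,2\pi]$ is at most $\int_0^1x^{-1/2}\,dx=2$. We integrate this
bound over $w\in B_R(0)$. The rotations preserve this ball and its measure, so
$$\int_E|P|^{-\frac1{2d}}\le\int_{B_R(z)}|P|^{-\frac1{2d}}\le2V.$$
Hence $\sup_E|P|\ge\big(|E|/(2V)\big)^{2d}$, which is the required bound at $z$.
\end{proof}

\begin{lemma}\label{lem Morse}
Let $u\in C^\infty(\C^n)$ be real valued and let $K\subset\Om$ be compact. There
are continuous functions $\gamma_1\ge\gamma_2\ge\cdots$ on $K$, converging
pointwise to $\pi^{-n}\detp D^2u$, such that
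$$|P(z)|^2e^{-ku(z)}\le k^n\gamma_k(z)\int_\Om|P|^2e^{-ku}$$
for all $k\ge1$, all $z\in K$ and all holomorphic polynomials $P$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1]$ such that $B_\delta(z)\subset\Om$ for all $z\in K$. By
Taylor's formula there is $M\ge0$ such that, for $z\in K$ and $\norm w<\delta$,
$$u(z+w)\le u(z)+2\real Q_z(w)+H_z(w)+M\norm w^3,$$
where
$$Q_z(w)=\sum_iu_i(z)w_i+\frac12\sum_{i,j}u_{ij}(z)w_iw_j,\qquad
H_z(w)=\sum_{i,j}u_{i\bar j}(z)w_i\bar w_j,$$
and the subscripts $i$, $\bar j$ of $u$ stand for $\partial/\partial z_i$,
$\partial/\partial\bar z_j$. On the ball $U_k=\{\norm w<\delta k^{-2/5}\}$ we have
$k\norm w^3\le k^{-1/5}$. Setting $h(w)=P(z+w)e^{-kQ_z(w)}$, we obtain
$$\int_\Om|P|^2e^{-ku}\ge e^{-ku(z)-Mk^{-1/5}}\int_{U_k}|h|^2e^{-kH_z}.$$
As $h$ is entire, the mean of $|h(e^{i\theta}w)|^2$ over $\theta$ is at least
$|h(0)|^2=|P(z)|^2$. Both $U_k$ and $H_z$ are invariant under
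$w\mapsto e^{i\theta}w$, so
$$\int_{U_k}|h|^2e^{-kH_z}\ge|P(z)|^2\int_{U_k}e^{-kH_z}
=\frac{|P(z)|^2}{k^n}\int_{\norm w<\delta k^{1/10}}e^{-H_z},$$
where we rescaled $w$ by $\sqrt k$. The desired inequality thus holds with
$$\gamma_k(z)=e^{Mk^{-1/5}}
\left(\int_{\norm w<\delta k^{1/10}}e^{-H_z}\right)^{-1}.$$
These functions are continuous in $z$ and decrease with $k$. After a unitary
change of variables, $H_z(w)=\sum_j\lambda_j|w_j|^2$, where the $\lambda_j$ are
the eigenvalues of $D^2u(z)$. Hence $\int_{\C^n}e^{-H_z}$ equals
$\pi^n/(\lambda_1\cdots\lambda_n)$ if all the $\lambda_j$ are positive, and
$+\infty$ otherwise. In both cases $\gamma_k(z)\to\pi^{-n}\detp D^2u(z)$.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Theorem \ref{thm osc}]
Suppose first that $u\in C^\infty(\C^n)$, and let $\gamma_k$ be given by
Lemma~\ref{lem Morse}. Put
$$s=\sup_Eu,\qquad t=\inf_{\Om\setminus K}u,\qquad
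L=\log\frac{2V}{|E|}>0,\qquad b=\max_K\gamma_1.$$
There is nothing to prove if $t\le s$. Otherwise, fix $\tau$ with
$0<\tau<(t-s)/(4L)$.

For $k\ge1$, let $d=\lfloor\tau k\rfloor$ and let $P_1,\dots,P_N$ be an
orthonormal basis of $\Pol_d$ for the norm $\norm P_k^2=\int_\Om|P|^2e^{-ku}$. The
Bergman function $S_k=\sum_j|P_j|^2e^{-ku}$ satisfies
\begin{equation}\label{dimension}
\int_\Om S_k=N=\binom{d+n}{n}\ge\frac{(d+1)^n}{n!}\ge\frac{(\tau k)^n}{n!}.
\end{equation}
By the Cauchy-Schwarz inequality and its equality case,
$$S_k(z)=\max\left\{|P(z)|^2e^{-ku(z)}\ :\ P\in\Pol_d,\ \norm P_k=1\right\}.$$
Lemma~\ref{lem Morse} then gives
\begin{equation}\label{inside}
S_k\le k^n\gamma_k\quad\text{on }K.
\end{equation}
In particular, if $P\in\Pol_d$ and $\norm P_k=1$, then $|P|^2\le bk^ne^{ks}$ on
$E$. By Lemma~\ref{lem Remez}, $|P|^2\le bk^ne^{ks+4dL}$ on all of $\Om$. Since
$d\le\tau k$ and $u\ge t$ on $\Om\setminus K$, it follows that
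\begin{equation}\label{outside}
S_k\le bk^ne^{-k(t-s-4\tau L)}\quad\text{on }\Om\setminus K.
\end{equation}
Inserting \eqref{inside} and \eqref{outside} into \eqref{dimension} and dividing
by $k^n$, we find
$$\frac{\tau^n}{n!}\le\int_K\gamma_k+b\,|\Om|\,e^{-k(t-s-4\tau L)}.$$
Let $k\to\infty$. The last term tends to $0$ by the choice of $\tau$. As
$0\le\gamma_k\le b$, dominated convergence gives
$$\frac{\tau^n}{n!}\le\frac1{\pi^n}\int_K\detp D^2u.$$
Letting $\tau$ increase to $(t-s)/(4L)$ yields \eqref{osc}.

In the general case, extend $u$ continuously to $\C^n$ and mollify it. This gives
$u_\varepsilon\in C^\infty(\C^n)$ with $u_\varepsilon\to u$ uniformly on
$\clos\Om$ and $D^2u_\varepsilon\to D^2u$ in $L^n(K)$. Each $\lambda_j$ is
$1$-Lipschitz on $\Herm^n$ for the operator norm, so
$$|\detp A-\detp A'|\le n\left(\norm A+\norm{A'}\right)^{n-1}\norm{A-A'},
\quad\forall A,A'\in\Herm^n.$$
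By H\"older's inequality, $\detp D^2u_\varepsilon\to\detp D^2u$ in $L^1(K)$. Both
sides of \eqref{osc} for $u_\varepsilon$, with the same sets $E$ and $K$,
therefore converge to the corresponding quantities for $u$.
\end{proof}

\section{Proof of the main result}\label{sect proof}

It remains to apply Theorem~\ref{thm osc} to the sublevel sets of $u$.

\begin{proof}[Proof of Theorem \ref{main thm}]
Since $r\ge n$, we have $u\in W^{2,n}_{\mathrm{loc}}(\Om)$. At almost every point
where $D^2u\in\cone_n$, condition \eqref{comparison} gives
$(\det D^2u)^{1/n}\le G(z,D^2u)\le g$. Where $D^2u\notin\cone_n$, we have
$\detp D^2u=0$. Thus $\detp D^2u\le g_+^n$ a.e.\ in $\Om$. By H\"older's
inequality, for every compact $K\subset\Om$,
\begin{equation}\label{holder}
\left(\int_K\detp D^2u\right)^{\frac1n}\le|K|^\alpha\norm{g_+}_{L^p(\Om)},
\qquad\alpha=\frac1n-\frac1p>0.
\end{equation}

We may assume that $m=\inf_\Om u$ is negative. For $s\in(m,0)$, the set
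$K_s=\{z\in\clos\Om:u(z)\le s\}$ is compact, has nonempty interior, and lies in
$\Om$ because $u\ge0$ on $\partial\Om$. Hence $0<|K_s|\le V$. Since $|K_s|$ is
nondecreasing in $s$, the sets
$$I_j=\left\{s\in(m,0)\ :\ 2^{-j-1}V<|K_s|\le2^{-j}V\right\},\quad j=0,1,2,\dots,$$
are intervals (possibly empty or single points) that partition $(m,0)$.

Let $s<t$ belong to $I_j$. We have $u\le s$ on $K_s$ and $u>t$ on
$\Om\setminus K_t$. Theorem~\ref{thm osc} with $E=K_s$ and $K=K_t$, combined with
\eqref{holder}, gives
$$t-s\le c_n\log(2^{j+2})\,(2^{-j}V)^\alpha\norm{g_+}_{L^p(\Om)}.$$
The right-hand side therefore bounds the length of $I_j$. Summing over $j$,
$$\sup_\Om\,(-u)=-m\le
c_n(\log2)\left(\sum_{j=0}^\infty(j+2)2^{-j\alpha}\right)
V^\alpha\norm{g_+}_{L^p(\Om)}.$$
The series converges because $\alpha>0$, and
$V^\alpha=(\pi^n/n!)^\alpha(\diam\Om)^{2-2n/p}$. This proves \eqref{main estim}.
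\end{proof}

\end{document}
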